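\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}
\newcommand{\defproblem}[3]{\framed{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3}}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\TSP}{\textsc{tsp}}

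\title{The Size of Efficiently Searchable TSP Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search for the \textsc{Traveling Salesman Problem} needs neighborhoods over which one can optimize quickly. On $n$ cities the \textsc{$k$-opt} neighborhood has polynomially many tours, there are $2^{\Theta(n)}$ pyramidal tours, and neighborhoods based on bipartite matching reach $(n!)^{1/2-o(1)}$ tours. The strongest general limitation so far, due to Gutin and Yeo, excludes only neighborhoods that contain an inverse-polynomial fraction of all tours.

We prove that the achievable exponent is bounded away from~$1$. There is a constant $\eta>0$ such that, unless $\NP\subseteq\Ppoly$, no neighborhood with $(n!)^{1-\eta}$ tours can be searched in polynomial time. We assume nothing about the neighborhood except its size. The result holds for symmetric metric instances, and even for algorithms that may answer with a tour outside the neighborhood. We also prove an unconditional counterpart: every polytope that contains $(n!)^{1-\eta}$ tours and lies inside the traveling salesman polytope has extension complexity $2^{n^{\Omega(1)}}$.
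\end{abstract}

\section{Introduction}

\subsection{Motivation}

Many heuristics for the \textsc{Traveling Salesman Problem} (\TSP) repeat a single step: they take a prescribed set of tours around the current tour, its \emph{neighborhood}, and move to the best tour in that set. De Berg, Buchin, Jansen, and Woeginger~\cite{BBJW} studied how fast two classic neighborhoods can be searched. The \textsc{$k$-opt} neighborhood has only $n^{\Oh(k)}$ tours, and yet searching it is W[1]-hard~\cite{Marx}; see \cite{CKS,BIJK,Gaspers} for later algorithms. The pyramidal tours are exponential in number, and yet for points in the plane the best one can be found in near-linear time~\cite{BBJW}.

So size alone does not decide whether a neighborhood is tractable, and a large literature looks for tractable neighborhoods that are as large as possible~\cite{AEOP,DW,GYZ}. De\u{\i}neko and Woeginger~\cite{DW} asked where this search must end. We paraphrase their questions.

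\framed{\small Is there a neighborhood with at least $\lfloor\alpha n\rfloor!$ tours, for some constant $\alpha>1/2$, that can be searched in polynomial time? How close can such a neighborhood come to the set of all tours?}

The value $1/2$ comes from the \emph{assignment neighborhood} of Sarvanov and Doroshko and of Gutin. It keeps every second city in place and permutes the others, so it can be searched by bipartite matching. Its refinements gain lower-order factors~\cite{Gutin}, and all of them have size $(n!)^{1/2+o(1)}$.

On the negative side, De\u{\i}neko and Woeginger conjectured that a tractable neighborhood cannot contain a constant fraction of all tours. Gutin and Yeo~\cite{GY} proved more, assuming $\NP\not\subseteq\Ppoly$: for the asymmetric \TSP{} it cannot contain $\beta\,(n-k)!$ tours for any fixed $k$ and $\beta>0$. To our knowledge this is still the best bound for polynomial-time search. It leaves room for tractable neighborhoods of size $n!/2^n$, and of size $\lfloor \alpha n\rfloor!$ for every $\alpha<1$.

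Domination analysis gives a reason to suspect that such neighborhoods exist. There are polynomial-time heuristics whose output is, on every instance, at least as good as $\Omega((n-2)!)$ tours~\cite{GYZ}. The set of dominated tours, however, changes with the instance. We will show that no set of comparable size can be fixed in advance.

\subsection{Our contributions}

By relabeling the cities we may take the current tour to be $(1,2,\ldots,n)$. A neighborhood is then a sequence $\N=(\N_n)$, where $\N_n$ is a set of tours on $[n]=\{1,\ldots,n\}$. Put $\eta:=10^{-6}$ and call $\N$ \emph{large} if
\[
\log|\N_n|\ \ge\ (1-\eta-o(1))\,n\log n .
\]
In particular, neighborhoods of size $(n!)^{1-\eta}$ or $\lfloor(1-\eta)n\rfloor!$ are large.

\paragraph{Polynomial-time search.}
We prove that no large neighborhood can be searched in polynomial time, unless $\NP\subseteq\Ppoly$ (Theorem~\ref{th:search}). Under the same assumption as in~\cite{GY}, this lowers the possible fraction of tours from $n^{-\omega(1)}$ to $2^{-\Omega(n\log n)}$. The theorem holds for symmetric metric distances. It therefore also covers the asymmetric \TSP, since forgetting directions at most halves the number of tours. It even holds for \emph{permissive} algorithms, which may return any tour that is at least as good as the best neighbor. We do not use the \textsc{apsp} conjecture or the Exponential Time Hypothesis, both of which appear in~\cite{BBJW} and have since been refuted (see \cite{AVW,SH}).

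The theorem shows that the best achievable $\alpha$ lies between $1/2$ and $1-\eta$. It does not decide whether $1/2$ can be exceeded, and we have not optimized~$\eta$.

\paragraph{Linear programs.}
The standard dynamic programs and assignment formulations for neighborhoods can be written as linear programs of polynomial size. We prove without any complexity assumption that a linear program whose feasible region projects into the \TSP{} polytope and covers a large neighborhood needs $2^{\Omega(n^{1/200})}$ inequalities (Theorem~\ref{th:lp}). Exponential lower bounds were known for the \TSP{} polytope itself~\cite{FMPTW,Rothvoss}. Ours applies to every large set of its vertices.

\paragraph{Techniques.}
A large neighborhood may be an arbitrary, vanishingly sparse set of tours, so a reduction cannot rely on any particular tour being present or absent. The one obstruction we can count on is that tours have no subtours. To exploit it we look for a \emph{rotation}: a path $Q$ and a short piece $y$ such that some tours of $\N_n$ visit $y$ directly before $Q$, and others visit $y$ directly after $Q$. No tour can do both. Our main combinatorial result, Lemma~\ref{le:rotation}, says that rotations are unavoidable. We turn them into two-state gadgets, and show that many gadgets can be wired together inside one tour of~$\N_n$.

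Two further ingredients adapt known ideas. Lemma~\ref{le:packing} chooses a distribution on $\N_n$ that is stable under conditioning. It is in the spirit of the density-restoring argument of G\"o\"os, Pitassi, and Watson~\cite{GPW}. The inequality it rests on is a form of entropic independence~\cite{AJKPV}, obtained through the variational description of entropy inequalities~\cite{CC}. The wiring in Lemma~\ref{le:embedding} uses dependent random choice~\cite{FS}.

\section{The structure of large neighborhoods}

From now on $\N$ is a large neighborhood and $n$ is sufficiently large. Logarithms are binary. We write $H$ for entropy, $\KL$ for relative entropy, and $h$ for the binary entropy function.

A \emph{letter} is an ordered pair of cities. The alphabet $\Sigma:=[n]^2$ has size $q:=n^2$. We read a word $(a_1,b_1)(a_2,b_2)\cdots$ as the walk $a_1,b_1,a_2,b_2,\ldots$; using pairs will let us tell the two ends of a letter apart in an undirected tour. A \emph{factor} of a word is a contiguous subword, and $X_{i..j}$ denotes the factor of $X$ in positions $i,\ldots,j$. We fix
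\[
\delta:=1/100,\qquad \ell:=4^t \text{, the largest power of $4$ not exceeding } n^{1/10}.
\]
Thus $t=(1/20-o(1))\log n$.

\subsection{Packing paths into a tour}

We first find a distribution on paths that has high entropy, and whose samples can be placed one after another into a tour of $\N_n$.

\begin{lemma}\label{le:packing}
There is a distribution $\omega$ on words in $\Sigma^\ell$ without repeated cities, with $H(\omega)\ge(1-2\eta-o(1))\,\ell\log q$, and there is a class of \emph{safe} sequences of words, such that:
\begin{enumerate}[(i)]
\item the empty sequence is safe;
\item the words of a safe sequence are vertex-disjoint subpaths of one tour in $\N_n$;
\item for every safe sequence of $k$ words, a random $X\sim\omega$ has the following property with probability $1-\Oh((k+1)\ell^2\log n/n)$: appending any one factor of $X$ gives a safe sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
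Let $L:=\lfloor n/(2\ell)\rfloor$. Write each tour of $\N_n$ as a sequence starting at city~$1$, and cut its first $2\ell L$ cities into words $W_1,\ldots,W_L\in\Sigma^\ell$. Let $\F$ be the set of the resulting tuples. A tuple comes from at most $n^{2\ell}$ tours, so $\log|\F|\ge(1-\eta-o(1))L\ell\log q$.

For a distribution $\nu$ on $\F$ with marginals $\nu_1,\ldots,\nu_L$, define
\[
\Phi(\nu):=H(\nu)-\frac12\sum_{i=1}^L H(\nu_i).
\]
Let $\mu$ maximize this continuous function, and put $\omega:=\frac1L\sum_i\mu_i$. Subadditivity of entropy and a comparison with the uniform distribution give
\[
\frac12\sum_i H(\mu_i)\ \ge\ \Phi(\mu)\ \ge\ \log|\F|-\frac12L\ell\log q .
\]
The bound on $H(\omega)$ follows by concavity.

\begin{claim}\label{cl:stable}
Let $\mu^E$ be $\mu$ conditioned on an event $E$ of positive probability. Then $\sum_i\KL(\mu^E_i\,\|\,\mu_i)\le 2\log(1/\mu(E))$.
\end{claim}
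\begin{claimproof}
Define a distribution on $\F$ by $\mu^*(x):=\frac1Z\prod_i\mu_i(x_i)^{1/2}$, where $Z$ normalizes. Its support contains that of $\mu$. For every $\nu$ supported within the support of $\mu^*$, expanding the definitions gives
\begin{equation}\label{eq:phi}
\Phi(\nu)=\log Z-\KL(\nu\,\|\,\mu^*)+\frac12\sum_i\KL(\nu_i\,\|\,\mu_i).
\end{equation}
Hence $\Phi(\mu^*)\ge\log Z$ and $\Phi(\mu)=\log Z-\KL(\mu\,\|\,\mu^*)$. As $\mu$ is a maximizer, we get $\mu=\mu^*$ and $\Phi(\mu)=\log Z$. Now apply \eqref{eq:phi} to $\nu=\mu^E$, using $\Phi(\mu^E)\le\log Z$ and $\KL(\mu^E\,\|\,\mu)=\log(1/\mu(E))$.
\end{claimproof}

Call $(P_1,\ldots,P_k)$ safe if there are distinct indices $i_1,\ldots,i_k$ and words $x_1,\ldots,x_k\in\Sigma^\ell$ such that each $P_j$ is a factor of $x_j$, and the event $E:=\{W_{i_j}=x_j\text{ for all }j\}$ has $\mu(E)\ge q^{-2\ell k}$. Properties (i) and (ii) are immediate.

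For (iii), fix such an event $E$. Generate $X\sim\omega$ by drawing $i\in[L]$ uniformly and then $X\sim\mu_i$. Every factor of $X$ can be appended unless one of the following happens.
\begin{itemize}
\item The index $i$ is among $i_1,\ldots,i_k$. This has probability $k/L$.
\item We have $\mu_i(X)<2q^{-2\ell}$. This has probability at most $2q^{-\ell}$.
\item We have $\mu_i^E(X)<\mu_i(X)/2$. The function $f(u):=(u\ln u-u+1)\log e$ is nonnegative and exceeds $1/5$ on $[0,1/2]$, and $\KL(\mu^E_i\,\|\,\mu_i)=\E_{X\sim\mu_i}f(\mu^E_i(X)/\mu_i(X))$. By Claim~\ref{cl:stable} this case has probability at most $20k\ell\log q/L$.
\end{itemize}
The three bounds sum to $\Oh((k+1)\ell^2\log n/n)$.
\end{proof}

\subsection{Rotations are unavoidable}

The next lemma is a statement about words alone. If there is no rotation, then the middle part of a word reveals which letters belong to its left and which to its right. We show that this saves a constant number of bits per letter at each of $\Theta(t)$ scales.

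\begin{lemma}\label{le:rotation}
Let $\W\subseteq\Sigma^\ell$ be a set of words without repeated letters such that $\log|\W|\ge\ell(\log q-t/25)$, and let $G\subseteq[\ell]$ have size at least $0.98\,\ell$. Then there are words $Y,Y'\in\W$, positions $i,j\in G$, a letter $y$, and a nonempty word $Q$ such that
\[
Y_{i..j-1}=yQ\qquad\text{and}\qquad Y'_{i+1..j}=Qy .
\]
\end{lemma}
\begin{proof}
Suppose not. Remove the multiples of $256$ from $G$. At most $0.024\,\ell$ positions now lie outside~$G$. Let $Y$ be a uniformly random word of $\W$. An interval is \emph{dyadic} if it has the form $\{a2^u+1,\ldots,(a+1)2^u\}$.

For $j\in G$, let $A_j$ be the set of letters $z$ such that some word of $\W$ begins with $Y_{1..j-1}\,z$. Let $B_j$ be the set of letters $z$ such that some word of $\W$ ends with $z\,Y_{j+1..\ell}$. For $j\notin G$ both sets are empty.

Let $\alpha_j(z)$ count the dyadic intervals $J\subseteq[\ell]$ such that $j$ is in the right half of $J$ and $z\notin A_k$ for all $k$ in the left half. Symmetrically, let $\beta_j(z)$ count those for which $j$ is in the left half and $z\notin B_k$ for all $k$ in the right half.

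\begin{claim}\label{cl:kraft}
Both $\sum_{j\in G}\E\,\alpha_j(Y_j)$ and $\sum_{j\in G}\E\,\beta_j(Y_j)$ are at most $\ell(t/25+1)$.
\end{claim}
\begin{claimproof}
By symmetry we treat only $\alpha$. Fix $Y$ and $z$. For a dyadic interval $I$, sum $2^{\alpha_j(z)}$ over the $j\in I$ with $z\in A_j$, where $\alpha_j$ counts only intervals $J\subseteq I$. By induction this sum is at most $|I|$. Indeed, if the left half of $I$ contributes no term, then the sum is twice the sum for the right half, and otherwise it is the total of the sums for the two halves.

It follows that the numbers $Z_j:=\sum_{z\in A_j}2^{\alpha_j(z)}$ satisfy $\sum_{j\in G}Z_j\le q\ell$. By concavity, $\sum_{j\in G}\log Z_j\le|G|\log q+\ell$. For $j\in G$, the distribution $z\mapsto 2^{\alpha_j(z)}/Z_j$ on $A_j$ is determined by $Y_{1..j-1}$, and $Y_j\in A_j$. Gibbs' inequality therefore gives
\[
H(Y_j\mid Y_{1..j-1})\ \le\ \E\log Z_j-\E\,\alpha_j(Y_j).
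\]
For $j\notin G$ we bound this entropy by $\log q$. Summing over $j$ yields $\log|\W|\le\ell\log q+\ell-\sum_{j\in G}\E\,\alpha_j(Y_j)$.
\end{claimproof}

A \emph{block} is a dyadic interval $I\subseteq[\ell]$ of length $4b$ with $b\in\{4^4,4^5,\ldots,4^{t-1}\}$. Let $I_1,I_2,I_3,I_4$ be its quarters from left to right. Let $U_I$ be the set of letters $z$ for which there are $j\in I_3\cap G$ and $Y'\in\W$ such that $Y'_j=z$ and $Y'$ agrees with $Y$ on all positions of $I_2\cup I_3$ before $j$. This set has three properties.
\begin{itemize}
\item It is determined by the letters of $Y$ in the positions $I_2\cup I_3$.
\item It contains $A_j$ for every $j\in I_3$.
\item It is disjoint from $B_i$ for every $i\in I_2$. Otherwise the two words witnessing $z\in B_i$ and $z\in U_I$ would form a forbidden pair with $y=z$ and $Q=Y_{i+1..j-1}$. Here $Q$ is nonempty, because the last position of $I_2$ is not in $G$.
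\end{itemize}

Call a letter of $Y$ \emph{misplaced} for $I$ if it lies in $I_1$ and belongs to $U_I$, or lies in $I_4$ and does not belong to $U_I$. Let $\rho_I$ be the expected fraction of misplaced letters among these $2b$ letters. If $k\in I_4\cap G$ and $Y_k$ is misplaced, then $I_3\cup I_4$ is counted by $\alpha_k(Y_k)$. If $k\in I_1\cap G$ and $Y_k$ is misplaced, then $I_1\cup I_2$ is counted by $\beta_k(Y_k)$. There are $t-4$ block lengths. By Claim~\ref{cl:kraft}, the average $\bar\rho$ of the $\rho_I$, weighted by $|I|$, satisfies
\[
\bar\rho\ \le\ \frac{2\ell(t/25+1)+0.024\,(t-4)\ell}{(t-4)\ell/2}\ =\ 0.208+o(1).
\]
Hence $h(\bar\rho)\le h(0.21)<3/4$.

For an interval $I$, let $S_I$ be the \emph{set} of letters of $Y$ in $I$, and let $R(I):=H(Y_I\mid S_I)$ be the entropy of their order. For a block $I$, we can reveal $Y_I$ given $S_I$ in four steps.
\begin{enumerate}
\item Reveal $S_{I_2}$ and $S_{I_3}$. There are at most $\binom{4b}{b,\,b,\,2b}\le2^{6b}$ possibilities.
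\item Reveal $Y_{I_2}$ and $Y_{I_3}$, at a cost of at most $R(I_2)+R(I_3)$. Now $U_I$ is known.
\item Go through the $2b$ remaining letters in alphabetical order and reveal which are misplaced. By subadditivity and concavity this costs at most $2b\,h(\rho_I)$. It determines $S_{I_1}$ and $S_{I_4}$.
\item Reveal $Y_{I_1}$ and $Y_{I_4}$, at a cost of at most $R(I_1)+R(I_4)$.
\end{enumerate}
By the chain rule,
\[
R(I)\ \le\ R(I_1)+R(I_2)+R(I_3)+R(I_4)+|I|\left(\tfrac32+\tfrac12h(\rho_I)\right).
\]
Intervals of length $256$ have $R(I)\le8|I|$. Summing over all blocks and using the concavity of $h$, we obtain $R([\ell])\le\ell(8+15t/8)$. Moreover, $H(S_{[\ell]})\le\log\binom q\ell\le\ell(\log q-2t+2)$. Together these give
\[
\log|\W|=H(Y)\ \le\ \ell(\log q-t/8+10),
\]
which contradicts the hypothesis for large $t$.
\end{proof}

\subsection{A supply of gadgets}

A rotation alone does not give hardness: the assignment neighborhood has many of them. We also need a free choice of the letters next to the rotation, so that gadgets can be connected to each other.

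From now on $X$ denotes a sample from the distribution $\omega$ of Lemma~\ref{le:packing}. Let $\pi$ be the distribution of $X_{k..k+1}$ for a uniformly random $k\in[\ell-1]$. Define a directed graph on $\Sigma$ and a parameter by
\[
\Gamma:=\{(z,z'):\pi(zz')\ge1/(q^2\log q)\},\qquad K:=q^\delta\log q .
\]
A letter is \emph{rich} if it has at least $q/K$ out-neighbors and at least $q/K$ in-neighbors in $\Gamma$. A \emph{gadget} is a tuple $g=(p,y,Q,s,r)$ of four letters $p,y,s,r$ and a nonempty word $Q$. Its two states will use the paths $pyQs$ and $Qyr$.

\begin{lemma}\label{le:gadgets}
There are positions $i,j$ and a distribution $\gamma$ on gadgets such that, for every $g=(p,y,Q,s,r)$ in its support, the letters $p,s,r$ are rich and
\begin{align}
\gamma(g)&\le32\,\ell^4\,q^{\delta-1}\,\Pr[X_{i-1..j}=pyQs],\label{eq:off}\\
\gamma(g)&\le32\,\ell^4\,q^{2\delta-2}\,\Pr[X_{i+1..j+1}=Qyr].\label{eq:on}
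\end{align}
\end{lemma}
\begin{proof}
Write $\Pr[X_k\mid X_J]$ for the conditional probability, under $\omega$, of the observed letter in position $k$ given the observed letters in the positions $J$. Position $k$ is \emph{free} in $X$ if $\Pr[X_k\mid X_J]\le q^{\delta-1}$ for every interval $J$, possibly empty, that ends at $k-1$ or starts at $k+1$. It is \emph{good} if it is free and $X_k$ is rich. The following estimate is proved in Appendix~\ref{ap:good}.

\begin{claim}\label{cl:good}
The expected number of positions that are not good is at most $(2400\eta+o(1))\ell$.
\end{claim}

Let $G(X)$ be the set of $k\in\{2,\ldots,\ell-1\}$ for which $k-1$, $k$, and $k+1$ are all good. By Claim~\ref{cl:good} and Markov's inequality, $|G(X)|<0.98\,\ell$ has probability at most $0.36+o(1)<3/8$. For $j\ge i+2$ put
\begin{align*}
\theta_1(y,Q)&:=\Pr[X_{i..j-1}=yQ\text{ and }i,j\in G(X)],\\
\theta_2(y,Q)&:=\Pr[X_{i+1..j}=Qy\text{ and }i,j\in G(X)].
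\end{align*}

\begin{claim}\label{cl:overlap}
For some $i,j$ we have $\sum_{y,Q}\min\{\theta_1(y,Q),\theta_2(y,Q)\}\ge1/(4\ell^2)$.
\end{claim}
\begin{claimproof}
Suppose not. Start from the support of $\omega$ and delete the words with $|G(X)|<0.98\,\ell$. Then, for every $(i,j,y,Q)$, delete the words in the less likely of the two events above, breaking ties arbitrarily. There are at most $\ell^2/2$ pairs $(i,j)$, so the second step removes mass less than $1/8$. The remaining set $\W_0$ has mass $\lambda\ge1/2$.

Let $D:=\log q-H(\omega)/\ell\le(4\eta+o(1))\log n$. From $H(\omega)\le1+\lambda\log|\W_0|+(1-\lambda)\ell\log q$ we get $\log|\W_0|\ge\ell(\log q-2D)-2$. At least a $2^{-\ell}$ fraction of the words in $\W_0$ have the same set $G(X)$. As $2D+2\le t/25$, Lemma~\ref{le:rotation} applies to these words. It produces a surviving word in each of the two events for some $(i,j,y,Q)$, which is a contradiction.
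\end{claimproof}

Fix these $i,j$. Refine the two quantities by also specifying the adjacent letters:
\begin{align*}
\theta_1(p,y,Q,s)&:=\Pr[X_{i-1..j}=pyQs\text{ and }i,j\in G(X)],\\
\theta_2(Q,y,r)&:=\Pr[X_{i+1..j+1}=Qyr\text{ and }i,j\in G(X)].
\end{align*}
Let $M(y,Q):=\max\{\Pr[X_{i..j-1}=yQ],\ \Pr[X_{i+1..j}=Qy]\}$. Whenever $M(y,Q)>0$, give $g$ the weight $\theta_1(p,y,Q,s)\,\theta_2(Q,y,r)/M(y,Q)$, and let $\gamma$ be proportional to these weights. Since $\sum_{y,Q}M(y,Q)\le2$, the Cauchy--Schwarz inequality and Claim~\ref{cl:overlap} show that the total weight is
\[
\sum_{y,Q}\frac{\theta_1(y,Q)\,\theta_2(y,Q)}{M(y,Q)}\ \ge\ \frac12\Big(\sum_{y,Q}\min\{\theta_1(y,Q),\theta_2(y,Q)\}\Big)^2\ \ge\ \frac1{32\,\ell^4}.
\]
If $g$ has positive weight, then $p$, $s$, and $r$ occur at good positions of words in the respective events. They are therefore rich. Freeness of position $j+1$ gives $\theta_2(Q,y,r)\le q^{\delta-1}M(y,Q)$, which implies~\eqref{eq:off}. Freeness of position $j$ and then of position $i-1$ gives $\theta_1(p,y,Q,s)\le q^{2\delta-2}M(y,Q)$, which implies~\eqref{eq:on}.
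\end{proof}

\section{Searching a large neighborhood}

We now turn to the following problem. Any algorithm that finds a best tour of $\N_n$ solves it.

\defproblem{Permissive $\N$-Search}
{A symmetric distance function on $[n]$ with positive integer values.}
{Find a tour on $[n]$ that is no longer than the shortest tour in $\N_n$.}

\subsection{From switches to tours}

Our source problem is shaped to match the gadgets. A \emph{switch system} consists of \emph{switches} and \emph{links}. Every link has type $1$, $2$, or~$3$, and every switch is attached to exactly one link of each type. A link of type $2$ or $3$ is attached to two switches. A link of type $1$ is attached either to three switches or to just one, in which case it is a \emph{dummy}. A switch that is \emph{on} takes its links of types $1$ and $2$. A switch that is \emph{off} takes its link of type~$3$.

\defproblem{Switch Cover}
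{A switch system.}
{Decide whether it has a \emph{solution}, that is, an on/off setting in which every non-dummy link is taken by exactly one switch.}

This problem is NP-hard, by the usual splitting of variables into occurrences~\cite{Tovey}. Start from an instance of \textsc{1-in-3-sat}~\cite{Schaefer}. For each occurrence $o$ of a variable, create switches $o^+$ and $o^-$ that share a link of type~$3$. Let $o^-$ share a link of type $2$ with $\bar o^{\,+}$, where $\bar o$ is the cyclically next occurrence of the same variable. In a solution, all switches $o^+$ of a variable then have the same state and all switches $o^-$ have the opposite state. For each clause, attach a link of type $1$ to the three switches that represent its literals. Give the other switches dummy links. Solutions now correspond to the assignments that make exactly one literal true in each clause.

A \emph{placement} of a switch system assigns a letter to every link and a gadget to every switch. Consider a switch with gadget $(p,y,Q,s,r)$ whose links have the letters $w_1,w_2,w_3$. Its \emph{pieces} are the following words:
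\[
\begin{array}{ll}
\text{if it is on:}  & Qyr,\quad pw_1,\quad w_2s;\\[1mm]
\text{if it is off:} & pyQs,\quad w_3r .
\end{array}
\]
The \emph{parts} of the placement are the letters of the non-dummy links, the words $y,Q,s,r$ of all switches, and the letters $p$ of the switches without a dummy link. The placement is \emph{disjoint} if its parts are vertex-disjoint paths. It \emph{realizes} a solution if the pieces of all switches, in their states under that solution, are vertex-disjoint subpaths of one tour in $\N_n$. Under a solution, every part lies in exactly one piece. Hence a placement that realizes some solution is disjoint.

For words $P$ and $P'$, let $[P,P']$ be the edge from the last city of $P$ to the first city of $P'$.

\begin{lemma}\label{le:scores}
Given a disjoint placement in which each $Q$ has fewer than $\ell$ letters, one can compute in polynomial time a nonnegative, polynomially bounded integer score for each edge, and a target $\tau$, such that:
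\begin{enumerate}[(i)]
\item Every tour has total score at most $\tau$. A tour $T$ with score $\tau$ defines a solution, in which a switch is on if and only if its edge $[Q,y]$ lies in $T$.
\item If the placement realizes a solution, then some tour of $\N_n$ has score $\tau$ and defines that solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the edges of the parts \emph{fixed}. For each switch we form seven \emph{conflict sets}, namely the pairs of consecutive edges in the two sequences
\[
[p,w_1],\ [p,y],\ [Q,y],\ [Q,s],\ [w_2,s]
\qquad\text{and}\qquad
[Q,y],\ [y,Q],\ [y,r],\ [w_3,r].
\]
For a switch with a dummy link we omit the two edges at $p$ and the two pairs that involve them. Each non-dummy link gives one more conflict set. It consists of the edges $[p,w_1]$, $[w_2,s]$, or $[w_3,r]$, according to the type of the link, of the switches attached to it.

A tour that contains all fixed edges contains at most one edge from each conflict set. Indeed, the pair $[Q,y],[y,Q]$ would close a cycle on at most $2\ell<n$ cities. The edges of any other conflict set meet in a city that already has a fixed edge.

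Let $C$ be one more than the total size of all conflict sets. A fixed edge gets score $C$, and any other edge gets the number of conflict sets that contain it. Let $\tau$ be $C$ times the number of fixed edges, plus the number of conflict sets. A tour that misses a fixed edge has score below $\tau$. Hence every tour has score at most $\tau$, with equality if and only if it contains all fixed edges and exactly one edge from each conflict set.

The two displayed sequences share the edge $[Q,y]$, and each alternates between edges of the on-pieces and edges of the off-pieces. So, for each switch, a tour with score $\tau$ contains either exactly the on-edges or exactly the off-edges among the edges in that switch's conflict sets. The conflict sets of the links then say that this setting is a solution. This proves (i). A tour that contains the pieces of a solution contains all fixed edges and meets every conflict set, which proves (ii).
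\end{proof}

\subsection{Placing the gadgets}

It remains to find a placement that realizes a solution without knowing that solution. A gadget \emph{fits} a triple $\mathbf w=(w_1,w_2,w_3)$ of letters if $(p,w_1)$, $(w_2,s)$, and $(w_3,r)$ are all in $\Gamma$. Let $\phi(\mathbf w)$ be the probability that a gadget drawn from $\gamma$ fits $\mathbf w$. For a system with $m$ switches, put $K':=10mK^3$ and choose a \emph{random placement} as follows.
\begin{enumerate}
\item Draw a gadget $g_0\sim\gamma$. The triples that it fits form a product $V_1\times V_2\times V_3$. By richness, each $V_a$ has size at least $q/K$.
\item For each link of type $a$, independently draw a letter uniformly from $V_a$.
\item For each switch $v$, let $\mathbf w_v$ be the triple of letters of its links. If $\phi(\mathbf w_v)<1/K'$, abort. Otherwise, independently draw $g_v$ from $\gamma$ conditioned on fitting $\mathbf w_v$.
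\end{enumerate}

\begin{lemma}\label{le:embedding}
Fix a switch system with $m\le n^{1/100}$ switches, and fix one of its solutions. The random placement realizes this solution with probability at least $2/3$.
\end{lemma}
\begin{proof}
Averaging over $g_0$, we have $\Pr[\mathbf w_v=\mathbf w]\le\phi(\mathbf w)K^3/q^3$ for every triple $\mathbf w$. Hence a given switch causes an abort with probability at most $K^3/K'$, and the process aborts with probability at most $1/10$.

List the pieces switch by switch. By Lemma~\ref{le:packing}(ii), it suffices to show that the complete list is likely to be safe. The list has at most $3m$ words, so the error in Lemma~\ref{le:packing}(iii) is always at most some $\eps=\Oh(m\ell^2\log n/n)$. Let $B_v$ be the event that the list is safe before the pieces of $v$ are appended, and is not safe afterwards.

\begin{claim}
The probability that the process does not abort and $B_v$ occurs is at most $96\,\ell^4K'^4K^4\eps$.
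\end{claim}
\begin{claimproof}
Condition on $g_0$. An outcome without an abort has probability
\begin{equation}\label{eq:product}
\prod_{\text{links }\lambda}u_\lambda(w_\lambda)\ \prod_{\text{switches }v'}\kappa(g_{v'}\mid\mathbf w_{v'}).
\end{equation}
Here $u_\lambda\le K/q$ is the uniform distribution of Step~2. The function $\kappa(\cdot\mid\mathbf w)$ is the distribution of Step~3, or zero if $\mathbf w$ causes an abort. In both cases $\kappa(g\mid\mathbf w)\le K'\gamma(g)\,\mathbf 1[g\text{ fits }\mathbf w]$.

Suppose that $v$ is on, and let $w_1,w_2$ be the letters of the two links that it takes. No other switch takes these links, so the earlier pieces do not involve the variables $g_v,w_1,w_2$. At most three other switches are attached to the two links. We increase \eqref{eq:product} by making three replacements:
\begin{itemize}
\item the factor of each such other switch $v'$ becomes $K'\gamma(g_{v'})$;
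\item the factors of the two links become $K/q$ each;
\item the factor of $v$ becomes $K'\gamma(g_v)\,\mathbf 1_\Gamma(p,w_1)\,\mathbf 1_\Gamma(w_2,s)$.
\end{itemize}
After we pull out a constant of at most $K'^4K^2$, the expression is a product of two terms. One is a measure of total mass at most $1$ on the variables other than $g_v,w_1,w_2$. The other is
\[
\gamma(g_v)\,q^{-2}\,\mathbf 1_\Gamma(p,w_1)\,\mathbf 1_\Gamma(w_2,s)
\ \le\ 32\,\ell^4K^2\cdot\Pr[X_{i+1..j+1}=Qyr]\,\pi(pw_1)\,\pi(w_2s),
\]
where we used \eqref{eq:on} and $q^{-2}\,\mathbf 1_\Gamma\le\pi\log q$. Up to the factor $32\,\ell^4K^2$, the right-hand side is a probability distribution under which the three pieces of $v$ are factors of three independent samples from $\omega$. Fix values of the other variables that make the earlier list safe. By Lemma~\ref{le:packing}(iii), three such pieces destroy safety with probability at most $3\eps$. The claimed bound follows.

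If $v$ is off, it takes only its link of type $3$, which is attached to one other switch. The same argument with \eqref{eq:off} gives the smaller bound $K'^2K\cdot32\,\ell^4K\cdot2\eps$.
\end{claimproof}

Summing over the switches, the probability of completing a list that is not safe is
\[
\Oh(m^6\ell^6K^{16}\log n/n)\ \le\ n^{0.06+0.6+0.32-1+o(1)}\ =\ o(1).
\]
The placement therefore realizes the solution with probability at least $9/10-o(1)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:search}
Let $\eta=10^{-6}$, and let $\N$ be any neighborhood with $\log|\N_n|\ge(1-\eta-o(1))\,n\log n$. If \textsc{Permissive $\N$-Search} can be solved in polynomial time, even just for polynomially bounded metric distances, then $\NP\subseteq\Ppoly$.
\end{theorem}
\begin{proof}
We decide \textsc{Switch Cover} for $m$ switches with advice of polynomial length. Put $n:=m^{100}$. Number the switches, and the links of each type, with numbers from $[m]$.

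A \emph{table} is generated as follows. Draw $g_0$ as in Step~1, and draw $m$ letters of each type as in Step~2. Then, for each switch number and each triple of link numbers, perform Step~3 independently and record the gadget or an abort symbol. A table has polynomial size and does not depend on the switch system. For any particular system, looking up its links and switches in the table gives exactly the random placement.

Fix one solution for each solvable system. There are $2^{\Oh(m\log m)}$ systems, so by Lemma~\ref{le:embedding} and a union bound, as in Adleman's argument~\cite{Adleman}, there is a list of $\Oh(m\log m)$ tables with the following property: for every solvable system, some table on the list realizes its solution. This list is the advice.

Given a system, go through the tables and skip those that do not yield a disjoint placement. For each remaining table, compute the scores of Lemma~\ref{le:scores}. Let $C$ be the largest score, and give every edge the length $2C$ minus its score. All lengths lie in $[C,2C]$, so they form a metric. A tour has length $2Cn$ minus its score. Run the search algorithm, and accept if it returns a tour with score $\tau$.

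If we accept, the system has a solution by Lemma~\ref{le:scores}(i). If the system has a solution, then for some table $\N_n$ contains a tour with score $\tau$, by Lemma~\ref{le:scores}(ii). The returned tour is no longer than this one, so we accept.
\end{proof}

The proof turns search circuits of size $S(n)$ into circuits of size $m^{\Oh(1)}S(m^{100})$ for \textsc{Switch Cover}. It therefore also excludes search time $2^{n^{o(1)}}$, unless NP has circuits of size $2^{n^{o(1)}}$.

\section{Linear programs for large neighborhoods}

We identify a tour with its incidence vector. The \emph{\TSP{} polytope} is the convex hull of all tours on $[n]$. The \emph{extension complexity} of a polytope is the least number of facets of a polytope that maps onto it affinely. This quantity does not increase when we pass to a face or to an affine image.

We use two known results. First, the correlation polytope $\mathrm{COR}(d):=\mathrm{conv}\{\xi\xi^{\top}:\xi\in\{0,1\}^d\}$ has extension complexity at least $1.5^d$~\cite{KW}. Second, by the Sauer--Shelah lemma~\cite{Sauer}, every subset of $\{0,1\}^k$ of size at least $2^{k-1}$ projects onto all of $\{0,1\}^J$ for some set $J$ of $\lfloor k/2\rfloor$ coordinates.

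\begin{theorem}\label{th:lp}
Let $\N$ be a large neighborhood. Every polytope $P$ that contains $\N_n$ and is contained in the \TSP{} polytope has extension complexity $2^{\Omega(n^{1/200})}$.
\end{theorem}
\begin{proof}
Let $k:=\lfloor n^{1/200}/3\rfloor$ and take Boolean variables $\xi_1,\ldots,\xi_k$. For each pair $a<b$, introduce new variables $\zeta_{ab},u,u',u''$ and the three \textsc{1-in-3} clauses
\[
(\zeta_{ab},u,\neg\xi_a),\qquad(\zeta_{ab},u',\neg\xi_b),\qquad(u,u',u'').
\]
They say that $\zeta_{ab}+u=\xi_a$, that $\zeta_{ab}+u'=\xi_b$, and that $u+u'+u''=1$. So every $\xi\in\{0,1\}^k$ extends to exactly one satisfying assignment, and that assignment has $\zeta_{ab}=\xi_a\xi_b$. The corresponding switch system has at most $9k^2\le n^{1/100}$ switches.

By Lemma~\ref{le:embedding} and averaging, one placement realizes the solutions of at least half of the vectors $\xi$. In particular, it is disjoint. Choose a set $J$ of $\lfloor k/2\rfloor$ coordinates on which these vectors take all possible values.

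By Lemma~\ref{le:scores}(i), the points of $P$ with score $\tau$ form a face $F$, and each of them is a convex combination of tours that define solutions. For $a,b\in J$, the values $\xi_a$ and $\zeta_{ab}$ in the solution defined by a tour are coordinates of that tour, namely the edges $[Q,y]$ of suitable switches. Reading off these coordinates maps $F$ linearly into $\mathrm{COR}(|J|)$. By Lemma~\ref{le:scores}(ii) and the choice of $J$, the image contains every vertex of $\mathrm{COR}(|J|)$. Hence $P$ has extension complexity at least $1.5^{\lfloor k/2\rfloor}$.
\end{proof}

\section{Conclusion}

Size alone makes a \TSP{} neighborhood intractable, long before it contains a noticeable fraction of all tours. The assignment neighborhood has both a polynomial-time algorithm and a polynomial-size linear program. Hence, for algorithms (assuming $\NP\not\subseteq\Ppoly$) and for linear programs (unconditionally), the largest achievable size is $(n!)^{\alpha}$ with $\alpha$ between $1/2$ and $1-10^{-6}$.

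The main open problem is to close this gap. We expect that $1/2$ is the right value for exact search, but we have no proof. Better bookkeeping would improve our constant, though we do not see how it could reach $1/2$. Our reduction uses only constraints that all tours obey, which is why it applies to permissive search. A tight bound may have to exploit the constraints of the particular neighborhood as well, and it is conceivable that exact and permissive search have different thresholds.

It would also be interesting to know whether Theorem~\ref{th:search} holds for points in the plane. Our construction gives the same length to all edges outside the gadgets, which a planar point set does not allow. Finally, can the assumption be weakened to $\mathrm{P}\ne\NP$ for neighborhoods that have a suitable explicit description?

\appendix
\section{A supply of gadgets: missing proof}\label{ap:good}

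Here we prove Claim~\ref{cl:good}. Recall that $X\sim\omega$ and that $D=\log q-H(\omega)/\ell\le(2\eta+o(1))\log q$.

\paragraph{Free positions.}
Let $R_k:=\Pr[X_k\mid X_{1..k-1}]$. By the chain rule, $\sum_k\E\log(qR_k)=\ell D$. For $u\ge0$ we have $\Pr[qR_k\le2^{-u}]\le2^{-u}$, so the negative part of $\log(qR_k)$ has expectation less than~$2$. Markov's inequality for the positive part gives
\begin{equation}\label{eq:markov}
\sum_{k=1}^{\ell}\Pr\big[R_k>q^{\delta-1}/2\big]\ \le\ \frac{\ell(D+2)}{\delta\log q-1}\ \le\ (200\eta+o(1))\,\ell .
\end{equation}

Fix $k$. Suppose that $\Pr[X_k\mid X_J]>q^{\delta-1}$ for some interval $J$ that ends at $k-1$ or is empty, and take the shortest such $J$. The event that a given $J$ is this interval depends only on the letters in the positions $J\cup\{k\}$. Condition on these letters being $X_J=x$ and $X_k=z$. Let $x'$ range over the values of the positions before $J$ (before $k$, if $J$ is empty) that are still possible. By Bayes' rule,
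\[
\E[1/R_k\mid x,z]\ =\ \sum_{x'}\frac{\Pr[x'\mid x,z]}{\Pr[z\mid x',x]}\ =\ \sum_{x'}\frac{\Pr[x'\mid x]}{\Pr[z\mid x]}\ \le\ \frac1{\Pr[z\mid x]}\ <\ q^{1-\delta}.
\]
So $R_k>q^{\delta-1}/2$ holds with conditional probability at least $1/2$. By \eqref{eq:markov}, the expected number of positions $k$ that have such an interval $J$ is at most $(400\eta+o(1))\ell$. The same argument applies to intervals that start at $k+1$. Hence the expected number of positions that are not free is at most $(800\eta+o(1))\ell$.

\paragraph{Rich letters.}
Suppose that $k<\ell$ and that $X_k$ has fewer than $q/K$ out-neighbors in $\Gamma$. Then one of three things happens.
\begin{itemize}
\item Position $k+1$ is not free. We have just bounded the expected number of such $k$.
\item The pair $(X_k,X_{k+1})$ is not in $\Gamma$. The pairs outside $\Gamma$ have total $\pi$-mass at most $1/\log q$, so the expected number of such $k$ is $o(\ell)$.
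\item Position $k+1$ is free and $X_{k+1}$ is an out-neighbor of $X_k$. Given $X_k$, there are fewer than $q/K$ candidates for $X_{k+1}$, each of conditional probability at most $q^{\delta-1}$. This case therefore has probability at most $1/\log q$.
\end{itemize}
In-neighbors are handled symmetrically. The expected number of positions whose letter is not rich is thus at most $(1600\eta+o(1))\ell$. Adding the positions that are not free gives $(2400\eta+o(1))\ell$, as claimed. \qed

\end{document}
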